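# Recording Probes in Reference Cells: State is Asymptotically Faster than Lazy Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pippenger exhibited a symbolic online problem on which mutation is asymptotically faster than strict pure evaluation. Bird, Jones and de Moor then solved it in linear time with a pure lazy program, which left open whether laziness can always replace mutation. This paper shows that it cannot. We give a symbolic online problem that takes $O(n)$ steps with reference cells and $\Omega(n\log\log n)$ steps for every pure lazy program. When the input is itself a function, the gap is exponential, and a single cell suffices. We use this cell as stateful realizers of continuity do, namely to record where a function has been probed.

## 1. Introduction

A pure lazy program modifies its memory in only one way: it overwrites a suspended computation with the result of that computation. This restricted form of assignment is surprisingly powerful, and it underlies many efficient functional data structures [Oka98]. It is a long-standing question whether it is as efficient as unrestricted assignment.

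The strict case was settled by Pippenger [Pip97]. He considered computations that are *symbolic*, meaning that data can only be moved and compared, and *online*, meaning that each output is due before the next input is read. He gave a problem that takes $O(n)$ steps in impure Lisp and $\Omega(n\log n)$ steps in pure Lisp, and showed that no larger gap is possible. Bird, Jones and de Moor [BJM97] then solved his problem in linear time by lazy evaluation. To our knowledge, it has been open since whether any symbolic online problem separates pure lazy programs from impure ones.

Our program for functional inputs adapts a use of state from constructive logic. Following Longley [Lon99], Cohen and Rahli [CR24] compute a modulus of continuity of a functional $F$ at a sequence $\alpha$ by running $F$ on a wrapped copy of $\alpha$. The wrapper answers as $\alpha$ does, but it also records in a reference cell how far it has been probed. A simulation argument then shows that the record accounts for everything on which the result depends.

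We apply this wrapper to running time in Sec. 4, where recording probes is the operation that laziness fails to imitate. In the first lower bound, we record the probes that a pure program makes into its own memory, and show by simulation that a short record determines its output. The results are as follows.

- There is a symbolic online problem that takes $O(n)$ steps with reference cells and $\Omega(n\log\log n)$ steps for every pure lazy program (Thm. 3.2). This answers the question above.
- Satisfiability of a black-box predicate can be decided with one cell in time polynomial in the size of its decision tree. Pure lazy programs need exponential time, even on conjunctions of literals (Thm. 4.1).

**Roadmap.** Sec. 2 presents lazy programs and the worlds that describe their possible results. Sec. 3 proves the separation for symbolic online problems. Sec. 4 treats functional inputs. Sec. 5 concludes and discusses related work.

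## 2. Lazy Programs: Syntax & Semantics

Logarithms are in base 2, and hidden constants may depend on the program under consideration.

### 2.1. Operational Semantics

We use graph reduction by template instantiation [PJ87].

**Definition 2.1 (Pure Lazy Programs).** A program has a finite set of *tags*. A *node* consists of a tag and a bounded list of pointers to nodes, all fixed when the node is allocated. The tag says whether the node is a *value* or a *thunk*. A thunk has one more field, its *result*, which is initially empty.

The *value of* a node is the node itself if it is a value, and its result if it is a thunk. *Forcing* a node returns its value, after first *evaluating* the node if it is a thunk without a result. A thunk $\theta$ is evaluated as follows.

1. Force the first pointer of $\theta$, obtaining a value $v$.
2. Allocate the *template* that the program assigns to the tags of $\theta$ and $v$. This is a finite graph of new nodes, whose pointers lead to new nodes, to $v$, or to targets of pointers of $\theta$ and $v$. The template designates one of these nodes as the *continuation* $\theta^+$.
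3. Force $\theta^+$, and store its value as the result of $\theta$.

This is call-by-need evaluation. For an application, the first pointer is the function and the template is its body. For a case analysis, they are the scrutinee and the selected branch. Recursive bindings are cycles in templates, and erroneous cases loop. Since a fixed program has bodies and closures of bounded size, higher-order functions, algebraic data types, circular definitions and strictness annotations all run with constant overhead.

We count the *steps* of the evident implementation with registers and a stack. A step branches, moves a pointer, allocates a node, fetches or writes a field, reads an item, or prints an item. Every field is written at most once. Nodes are *numbered* in order of allocation, starting with the program's finite initial graph.

### 2.2. Input and Output

An *item* is either a *mark* from a fixed finite alphabet or a *symbol* from an infinite set. Items are values, and all symbols have the same tag. Programs cannot create symbols. They can compare them, since we let the template also depend on whether $v$ and the second pointer of $\theta$ are the same symbol.

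The initial graph contains an *input thunk* $\iota_1$. Evaluating $\iota_k$ reads the $k$th item and returns a list cell that points to this item and to $\iota_{k+1}$. The initial graph also has a root, which denotes the output list. The machine forces and prints the items of this list in order. Between two outputs it retains only a pointer to the rest of the list. A program is *online* if it prints its $k$th item before it evaluates $\iota_{k+1}$.

### 2.3. Worlds

Purity means that the result of a thunk does not depend on when it is forced. We can therefore speak of the results that thunks would have, whether or not the machine asks for them. To compare different runs, we give the $i$th node allocated by $\theta$ the *name* $\theta\cdot i$.

**Definition 2.2 (Worlds).** For a finite input $u$, the *world* $G(u)$ is the least graph that contains the initial graph and is closed under these rules:

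- for $k\le|u|$, the input thunk $\iota_k$ has its result;
- if the first pointer of a thunk $\theta$ has a value, then the corresponding template is present and $\theta^+$ is defined;
- if $\theta^+$ has a value, then this is the result of $\theta$.

A thunk of $G(u)$ is *open* if it has no result. An open thunk $\theta$ other than $\iota_{|u|+1}$ *waits on* an open thunk $\mathrm{wait}(\theta)$. This is its first pointer if that is open, and $\theta^+$ otherwise. The *chain* of $\theta$ is $\theta,\mathrm{wait}(\theta),\mathrm{wait}^2(\theta),\dots$

**Lemma 2.3 (Computations Respect Worlds).** *Let $u'$ extend $u$, and let $\theta$ be open in $G(u)$.*

1. *$G(u)$ is a subgraph of $G(u')$. If $\theta$ has a result in $G(u')$, so does every member of its chain.*
2. *As long as the machine has read only items of $u$, the nodes it has allocated and the results it has stored belong to $G(u)$.*
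3. *If a run on $u'$ evaluates $\theta$, then it evaluates every member of the chain of $\theta$. This chain is finite and ends in $\iota_{|u|+1}$.*

*Proof.* The rules are monotone and deterministic, and a thunk gets a result only after its first pointer and its continuation have values. This gives (1). Item (2) follows by induction on the run. For (3), the evaluation of $\mathrm{wait}(\theta)$ finishes before that of $\theta$, and the only open thunk that waits on nothing is $\iota_{|u|+1}$. ∎

## 3. Proof of the Separation

Let $\Delta$ be a constant, which we fix in Sec. 3.1.

**Definition 3.1 (The Probe Recording Problem).** The input starts with a *prologue*. It describes a number $L$ and a directed graph with a start vertex. Each vertex has $\Delta$ ordered successors and a *bucket* in $\{1,\dots,L\}$. The number $L$ and the number of vertices are written in unary, and the table of successors and buckets in binary.

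The prologue is followed by *queries*. A query consists of $L$ pairs of a direction in $\{1,\dots,\Delta\}$ and a symbol, followed by $2L$ blanks. The directions trace a walk from the start vertex. The $i$th symbol is *dropped* into the bucket of the $i$th vertex reached.

The *answer* lists, for each bucket in turn, the symbols dropped into it during this query, most recent first, and then a separator. These $2L$ items are printed in response to the blanks. Every other input item receives a blank.

**Theorem 3.2 (Separation).** *A strict program with reference cells solves the probe recording problem online, producing its first $n$ outputs in $O(n)$ steps. Every online pure lazy program that solves it needs $\Omega(n\log\log n)$ steps in the worst case.*

The upper bound is immediate. The program allocates a record for each vertex and a cell for each bucket, as the leaves of two binary tries. It links them as the prologue prescribes, with constant work per bit. Let $\alpha(v)$ be the bucket cell of the vertex $v$. A query probes $\alpha$ along its walk, through the wrapper

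$$\mathtt{upd}(v,a)\;:\equiv\;\alpha(v):=\mathtt{cons}(a,\,!\alpha(v)),$$

where $a$ is the current symbol. The program then prints and empties the $L$ cells. This takes $O(L)$ steps per query.

The rest of this section proves the lower bound. Intuitively, old memory can lead to new symbols only through open thunks. A lazy program can prepare a few such thunks for the next query, which is how it solves Pippenger's problem. Here it would have to keep thunks ready for very many vertices, without knowing which of them will be visited. We divide the proof into three components.

- The open thunks that a query uses are either likely to get a result, or depend on a few unlikely ones (Sec. 3.2).
- For many queries, a short record and one small table determine the answer (Secs. 3.3 and 3.4).
- These records describe the buckets of all vertices in too few bits (Sec. 3.5).

### 3.1. Assumptions

Let $L$ be a large power of 4, and put

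$$\ell=\log L,\qquad M=L^3,\qquad Q=L^2\ell,\qquad \beta=2^{-9}.$$

For every $L$ there is an 8-regular multigraph on $L^2$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $5\sqrt2$ [GG81; HLW06, Thm. 8.2]. A fixed power of it is $\Delta$-regular, for a constant $\Delta$, and has normalized nontrivial eigenvalues of absolute value at most $\beta$. Call this power $E$.

Our graph has a start vertex and $L$ *layers*, each a copy of the vertex set of $E$. Edges lead from each layer to the next as in $E$. The start vertex is linked to the first layer as some fixed vertex of $E$ would be. Its bucket and the successors of the last layer are fixed arbitrarily. A prologue is then determined by an assignment $\Pi$ of buckets to the $M$ vertices of the layers.

The following is a form of the hitting property of expander walks [AKS87].

**Lemma 3.3 (Walks Spread).** *Let $B$ be a set of at most $\beta M/4$ vertices of the layers. Fewer than a fraction $2^{-L/2}$ of the $\Delta^L$ walks reach fewer than $L/2$ vertices outside $B$.*

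*Proof.* Call a layer sparse if at most $\beta L^2$ of its vertices lie in $B$. At most $L/4$ layers are not sparse. So a walk as in the statement meets $B$ in at least $L/4$ sparse layers.

Let $A$ be the transition matrix of $E$, and let $P,P'$ be the coordinate projections onto the parts of $B$ in two sparse layers. For $g\ge1$, the matrix $A^g$ is the averaging operator plus an operator of norm at most $\beta$. Hence $\|P'A^gP\|\le2\beta$. The all-ones vector has norm $L$, so the probability of meeting $B$ in $L/4$ given sparse layers is at most $L(2\beta)^{L/4-1}$. Summing over at most $2^L$ choices of layers gives $256L\,2^{-L}<2^{-L/2}$. ∎

We consider inputs that consist of such a prologue and $Q$ queries. Their symbols are fixed and pairwise distinct, so we identify a query with its walk. These inputs have length $\Theta(M\ell)$.

Fix an online pure lazy program that solves the problem. Let $w\ge2$ bound the number of fields of a node, including the result. Put

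$$C=\frac{\log\ell}{6400\log w},\qquad S=CM\ell,\qquad T=S/Q=CL.$$

**Assume, for a contradiction, that the program takes at most $S$ steps on all these inputs.** We also use

$$D=\lceil1600\,C\rceil,\qquad W=w^D,\qquad \varepsilon=\frac1{1600\,wWC}.$$

For large $L$ we have $W\le\sqrt\ell$, and the number of any allocated node fits in $4\ell$ bits.

### 3.2. Few Gates Fire

Fix $\Pi$, and choose the $Q$ queries independently and uniformly. *Round $t$* is the part of the run that prints the responses to the items of query $t$. Let $G_t$ be the world of the prologue and the first $t$ queries. Since the program is online, its state at the start of round $t$ depends only on the *past*, that is, on the first $t-1$ queries. Every thunk evaluated in round $t$ has a result in $G_t$.

The following notions refer to the start of round $t$, and probabilities are conditional on the past. For a thunk $\theta$ that is open in $G_{t-1}$, let

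$$r(\theta)=\Pr[\theta\text{ has a result in }G_t].$$

Call $\theta$ *active* if the probability that the machine evaluates it by the end of the run is at least $\varepsilon$. By Lem. 2.3, the chain of an active thunk is finite and consists of active thunks. Along it $r$ is nondecreasing, and it ends in the input thunk, where $r=1$.

A *route* is a pair of a number $i\le S$ and a sequence of fewer than $D$ field positions. There are at most $WS$ routes. A route is *open* if the $i$th node has already been allocated, and following these fields from it in $G_{t-1}$ leads to an open thunk. We call these two nodes its *source* and its *end*. Once defined, the end of a route is the same in all later worlds.

**Lemma 3.4 (A Typical Round).** *There are a round $t$ and a past for which the following bounds hold.*

1. *The expected number of steps in round $t$ is at most $5T$.*
2. *The sum of $r(\mathrm{wait}(\theta))$, over the active thunks $\theta$ other than the input thunk, is at most $10T/\varepsilon$.*
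3. *The sum of $r$ over the ends of all open routes, with multiplicity, is at most $5WT$.*
4. *The expected number of open routes whose end is inactive and is evaluated in round $t$ is at most $5\varepsilon WT$.*

*Proof.* We show that the four quantities, summed over all rounds, have expectations at most $S$, $2S/\varepsilon$, $WS$ and $\varepsilon WS$. For a random round and past, each bound in the statement then fails with probability at most $1/5$, by Markov's inequality. So all four hold for some round and past.

The first sum is bounded by assumption.

For the second, fix a name $\theta$, and condition on the past of the first round at whose start $\theta$ is active. This gives
$$\Pr[\theta\text{ is evaluated}]\ge\varepsilon\Pr[\theta\text{ is ever active}].$$
Summing over names, the expected number of thunks that are ever active is at most $S/\varepsilon$. Now the expectation of the second sum is the expected number of pairs $(t,\theta)$ such that $\theta$ is active at the start of round $t$ and $\mathrm{wait}(\theta)$ has a result in $G_t$. Each $\theta$ occurs in at most two such pairs, because it waits only on its first pointer and on its continuation.

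The expectation of the third sum is the expected number of pairs of a round $t$ and an open route whose end has a result in $G_t$. Each route occurs in at most one such pair.

For the fourth, fix a route, and condition on the past of the first round at whose start it is open with an inactive end. The probability that this end is ever evaluated is less than $\varepsilon$, and it is evaluated at most once. ∎

We fix this round and this past until the end of Sec. 3.4. Only query $t$ remains random.

For an integer $j$, let $X_j$ be the set of active thunks $\theta$, other than the input thunk, with
$$r(\theta)<2^{-j}\le r(\mathrm{wait}(\theta)).$$
For each $\theta$, the sum of $r(\theta)$ over the $j$ with $\theta\in X_j$ is at most the sum of these $2^{-j}$, and hence at most $2r(\mathrm{wait}(\theta))$. By Lem. 3.4(2), we can therefore fix $j$ with $\ell/2<j\le\ell$ such that

$$\sum_{\theta\in X_j}r(\theta)\le\frac{40\,T}{\varepsilon\ell}.\tag{3.1}$$

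Call the members of $X_j$ *gates*, and say that a gate *fires* if it has a result in $G_t$. An open route with end $\theta$ is of exactly one of three kinds.

- It is *common* if $r(\theta)\ge2^{-j}$.
- It is *stray* if $r(\theta)<2^{-j}$ and $\theta$ is inactive.
- Otherwise it *belongs to* the last member of the chain of $\theta$ with $r<2^{-j}$, which is a gate.

By Lem. 2.3(1), if the end of a route is evaluated in round $t$ and the route belongs to a gate, then that gate fires.

### 3.3. One Table Serves Many Queries

The factor $\ell$ in (3.1) is what allows us to sample gates at random.

**Lemma 3.5 (Sampling).** *There are a set $\mathcal K$ of $o(M/\ell)$ nodes allocated before round $t$, and a set $\mathcal X$ of at least $2^{-L/2}\Delta^L$ queries, such that on every query in $\mathcal X$:*

1. *round $t$ takes at most $25T$ steps;*
2. *among the open routes whose end is evaluated in round $t$, all but at most $25\varepsilon WT$ have their source in $\mathcal K$.*

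*Proof.* Put $k=200T/(\varepsilon\ell)$. Call a query *good* if, on that query:

- round $t$ takes at most $25T$ steps;
- at most $25\varepsilon WT$ stray routes have their end evaluated in round $t$;
- at most $k$ gates fire;
- at most $5WS/\sqrt L$ routes belong to gates that fire.

Each condition fails with probability at most $1/5$, by Markov's inequality. For the first three, use Lem. 3.4(1), Lem. 3.4(4) and (3.1). For the last, note that each gate fires with probability less than $2^{-j}\le1/\sqrt L$. So at least a fifth of the queries are good.

Keep each gate independently with probability $p=\ell^{-4}$. Let $\mathcal K$ consist of the sources of the common routes and of the routes that belong to kept gates. By Lem. 3.4(3), there are at most $2^j\cdot5WT\le5WTL$ common routes.

Fix a good query. With probability at least $p^k$, all gates that fire on it are kept. Independently, with probability at least $1/2$, at most $2pWS$ routes belong to the other kept gates. If both events occur, then the query satisfies (1) and (2), and

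$$|\mathcal K|\le5WTL+5WS/\sqrt L+2pWS=o(M/\ell).$$

By averaging, there is a choice of kept gates for which both events occur for at least a fraction $p^k/10$ of all queries. Let $\mathcal X$ be the set of these queries. Finally,
$$k=O(WC^2L/\ell)=O\bigl(L(\log\ell)^2/\sqrt\ell\bigr),$$
so $p^k=2^{-o(L)}$. ∎

### 3.4. The Record Determines the Answer

The *table* lists the number of each node of $\mathcal K$, together with the numbers held in its fields at the start of round $t$. It also gives the number of the node that holds the rest of the output, the count of nodes allocated so far, and the count of items read so far. It takes $o(M)$ bits.

**Lemma 3.6 (Simulation).** *There is a decoder, depending only on the program and on $L$, with the following property. Each query in $\mathcal X$ has a self-delimiting record of at most $L\ell/4$ bits, from which the decoder, given the table, recovers the walk and the buckets of all vertices it reaches.*

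*Proof.* Consider round $t$ on a query in $\mathcal X$. Draw an edge from $a$ to $b$ whenever the round fetches $b$ from a field of $a$. The *level* of a node is its distance, along these edges, to the set of the $L$ symbols of the query. It may be infinite.

A fetch that goes from level at least $d$ to level less than $d$ must go from level $d$ to level $d-1$. So each fetch does this for at most one $d$. Choose $d\in\{1,\dots,D\}$ for which there are at most $25T/D$ such fetches. Call a node *near* if its level is less than $d$.

*All but at most $25\varepsilon WT$ of the near nodes allocated before round $t$ lie in $\mathcal K$.* To see this, let $a$ be such a node. It lies in $G_{t-1}$, and has a path of fewer than $D$ edges to a symbol that does not. Consider the first edge of the path that is not in $G_{t-1}$. Since pointers are fixed at allocation, this edge is the result field of a thunk that is open in $G_{t-1}$. The machine has stored this result, and by Lem. 2.3(2) it did so in round $t$. Thus $a$ is the source of an open route whose end is evaluated in round $t$, and Lem. 3.5(2) applies.

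The record consists of the walk, the sequence of instructions executed in the round, and some *hints*. A hint is attached to a fetch and gives the number of the fetched node. The decoder replays the instructions. For each register and stack entry it holds either a node number or "unknown". It maintains the following invariant:

> No number that the decoder holds is wrong, and an entry that points to a near node is never unknown.

The invariant holds initially, by the table. The instructions are replayed as follows.

- The numbers of newly allocated nodes are obtained by counting, and moves are copied.
- On a write, the decoder notes the content of the field if it knows both nodes.
- On a fetch from a known node, it uses the content given by the table or by its notes, if there is one. This is correct because fields are written only once.
- On any other fetch, it uses the hint if there is one, and notes it if the source node is known. Without a hint, the fetched node is unknown.

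We attach a hint exactly when the invariant would otherwise fail. Suppose that a near node $b$ is fetched from $a$. If $a$ is not near, this is one of the at most $25T/D$ fetches above. If $a$ is near and the field was written during the round, then both nodes were known at that time, and no hint is needed. If $a$ is near and the field was written earlier, a hint is needed only when $a\notin\mathcal K$, and then at most once per field. So the hints take at most

$$4\ell\,\bigl(25T/D+25\,w\varepsilon WT\bigr)\le L\ell/8$$

bits. The rest of the record, including flags that mark the hints, takes $O(T+L)=o(L\ell)$ bits.

The symbols of the query have level 0, so the decoder knows the number of each symbol that is printed. By counting read instructions, it knows at which input position that symbol arrived. The separators are visible in the sequence of instructions. Hence the decoder knows into which bucket each symbol was dropped. ∎

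### 3.5. The Record as a Code

We now encode $\Pi$. First write down the table. Let $B$ be the set of vertices whose buckets have been recovered so far, initially empty.

While $|B|\le\beta M/4$, Lems. 3.3 and 3.5 provide a query in $\mathcal X$ whose walk reaches $\nu\ge L/2$ vertices outside $B$. These vertices are distinct, since they lie in different layers. Append the record of this query. It reveals $\nu$ new buckets and takes at most $L\ell/4\le\nu\ell/2$ bits.

Once $|B|>\beta M/4$, append the buckets of the remaining vertices in a fixed order, using $\ell$ bits for each. The total length is at most

$$o(M)+|B|\,\ell/2+(M-|B|)\,\ell\;\le\;M\ell-\beta M\ell/8+o(M)\;<\;M\ell.$$

These estimates are uniform in $\Pi$, and the decoder does not depend on $\Pi$. So each of the $2^{M\ell}$ assignments is recovered from a string of fewer than $M\ell$ bits, which is impossible.

Hence, for every large power $L$ of 4, some input of length $\Theta(M\ell)$ takes more than $S=\Omega(M\ell\log\ell)$ steps. Consecutive lengths of this form differ by a bounded factor, and inputs can be extended by further queries. This gives the bound $\Omega(n\log\log n)$ for all large $n$, and concludes the proof of Thm. 3.2. ∎

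## 4. Probing a Functional

We now turn to the setting of [CR24], in which the computation that makes the probes is a black box. Here we allow infinitely many tags, so that programs have numerals and arbitrary arithmetic at unit cost.

A *predicate* is a finite decision tree over Boolean variables numbered from 1. A program receives it as an opaque function value $P$. Evaluating an application $P\,q$ is a *call*. It descends the tree, evaluates $q\,i$ at each node labelled $i$, and returns the bit at the leaf. The task is to decide whether $P$ accepts some assignment.

Let $\pi$ be an ordering of $\{1,\dots,n\}$, let $s\in\{0,1\}^n$, and let $b$ be a bit. The *conjunction* $P_{\pi,s,b}$ asks for the variables in the order $\pi$. It returns 0 at the first answer that differs from $s$, and returns $b$ if there is none. Its tree has $2n+1$ nodes.

**Theorem 4.1 (Exponential Gap).** *A program with one reference cell decides satisfiability of every predicate with $m$ nodes and height $h\ge1$ in $O(mh^2)$ steps, and so takes $O(n^3)$ steps on conjunctions. Every pure lazy program that is correct on all $P_{\pi,s,b}$ makes at least $(8/7)^{n/2}$ calls on one of them.*

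### 4.1. The Cell Holds the Next Question

We modify the wrapper of [CR24] so that it records the first unanswered probe instead of the highest one. Here $\sigma$ is a partial assignment, stored as a list, and $\delta$ is a fresh cell.

```
upd(σ)    = λx. let y = x in
              if y ∈ dom σ then σ(y)
              else ((if !δ = 0 then δ := y); 0)

search(σ) = δ := 0;
            let r = P(upd(σ)) in let k = !δ in
              if k = 0 then r
              else search(σ[k↦0]) or search(σ[k↦1])
```

Descend the tree for as long as the variables lie in $\mathrm{dom}\,\sigma$. If this reaches a leaf, the cell stays at 0, and $r$ is the value of $P$ on every extension of $\sigma$. Otherwise the cell holds the variable of the node reached. The two recursive calls then descend into the two subtrees of that node.

By induction, $\mathtt{search}(\sigma)$ decides whether some extension of $\sigma$ is accepted. Starting from the empty assignment, it makes at most $m$ calls, each of cost $O(h^2)$. This proves the first part of Thm. 4.1.

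### 4.2. Pure Arguments Have No Record

The *unfolding* of a node is the possibly infinite tree obtained by following its pointers, ignoring result fields. The rules of Def. 2.1 also apply to unfoldings, without storing results. Call this *evaluation by name*.

Suppose that the machine forces a node and obtains a value. Then evaluation by name takes the unfolding of the node to that of the value. Moreover, each argument that it passes to $P$ is the unfolding of the argument of a call that the machine has already made. Both facts follow by induction on the run, since a stored result comes from an earlier evaluation.

Let $N$ bound the number of calls that the pure program makes on the conjunctions in $n$ variables. Then each of its runs by name on them terminates, and calls $P$ on at most $N$ distinct trees.

Outside calls, the evaluation of a tree $e$ depends on $P$ only through the bits that its outermost calls return. Let $Z(e)$ be the set of arguments of these calls when all of them are answered by 0. Let $z(e)$ be the resulting bit, if there is one. Neither depends on $P$. Write $e_0$ for the main program, so that $z(e_0)=0$ by correctness on the conjunctions with $b=0$. We use two kinds of sets of trees.

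- For $s\in\{0,1\}^n$, let $Y_s$ be the set of arguments of those calls, at any depth, that return 1 in the run on $P_{\mathrm{id},s,1}$. Then $|Y_s|\le N$.
- For $A\subseteq\{1,\dots,n\}$ and $a\in\{0,1\}^A$, let $R(A,a)$ be the least set that contains $Z(e_0)$ and is closed under the following rule. If $q\in R(A,a)$, $i\in A$, and $z(q\,j)=a_j$ for all $j\in A$ with $j<i$, then $Z(q\,i)\subseteq R(A,a)$.

We also have $|R(A,a)|\le N$. Indeed, let $\pi$ list $A$ first, in increasing order, and let $s$ extend $a$. In the run on $P_{\pi,s,0}$ every call returns 0. By induction on the definition, every member of $R(A,a)$ is the argument of a call in this run.

**Lemma 4.2.** *For all $A$ and $s$, some $q\in Y_s\cap R(A,s|_A)$ satisfies $z(q\,i)=s_i$ for all $i\in A$.*

*Proof.* On $P_{\mathrm{id},s,1}$ the program returns 1, so one of its outermost calls returns 1. The argument of the first such call lies in $Y_s\cap Z(e_0)$. The intersection in the statement is therefore nonempty. Choose $q$ in it whose call has the shortest evaluation by name on $P_{\mathrm{id},s,1}$.

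Suppose that $i\in A$ is least such that $z(q\,i)=s_i$ fails. Since the call on $q$ returns 1, it evaluates $q\,i$ and obtains $s_i$. So some outermost call within this evaluation returns 1. The argument $q'$ of the first such call lies in $Y_s\cap Z(q\,i)$. By the minimality of $i$, it also lies in $R(A,s|_A)$. But the call on $q'$ is nested inside the call on $q$, and so is shorter, a contradiction. ∎

Let $\hat q\in\{0,1\}^n$ have entries $z(q\,i)$, with 0 where this is undefined. Choose $A$ and $s$ independently and uniformly. Take $q$ as in Lem. 4.2, and let $d$ be the Hamming distance between $\hat q$ and $s$. These two vectors agree on $A$.

First fix $s$. A given vector at distance $d'$ from $s$ agrees with $s$ on $A$ with probability $2^{-d'}$. Summing over the members of $Y_s$ gives
$$\mathbb E[2^d]\le N.$$

Next fix $A$ and $s|_A$. For a given vector, let $d'$ count its disagreements with $s$ outside $A$. Then $2^{-d'}$ has expectation $(3/4)^{n-|A|}$. Summing over the members of $R(A,s|_A)$ and averaging over $A$ gives
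$$\mathbb E[2^{-d}]\le N\,(7/8)^n.$$

By the Cauchy–Schwarz inequality,
$$1\le\mathbb E[2^d]\,\mathbb E[2^{-d}]\le N^2(7/8)^n,$$
which concludes the proof of Thm. 4.1. ∎

## 5. Conclusion and Related Works

We have shown that lazy evaluation cannot replace reference cells without an asymptotic loss. Both separations come from recording probes. A cell can be written by whichever computation reaches it, whereas a thunk must find its result by itself. We have not determined the exact gap for symbolic online problems: our factor is $\log\log n$, and Pippenger's simulation bounds it by $\log n$. Like his lower bound, Thm. 3.2 concerns languages without constant-time arrays or unbounded unit-cost arithmetic.

Pippenger [Pip97] bounds the number of ways in which a strict pure program can route new symbols to its output. Lem. 3.6 extends this counting argument. His proof depends on the fact that old records never point to new ones. Lazy evaluation violates this, and Bird, Jones and de Moor [BJM97] exploit the violation by building a network of lazy lists once and reusing it in every round. In our proof, such a network is absorbed by the table as a set of common routes. Secs. 3.2 and 3.3 show that the other uses of old thunks cannot make up the difference.

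Lem. 3.5 adapts the cell sampling method of Siegel [Sie04], Panigrahy, Talwar and Wieder [PTW10], and Larsen [Lar12]. We sample whole groups of nodes, determined by what their thunks wait on. That a determinate process waits on only one source at a time is the principle behind Kahn's networks [Kah74].

Longley [Lon99] used local state to compute moduli and to prune searches. Cohen and Rahli [CR24] proved that such a computation realizes a continuity principle in type theory. We take from these works the recording wrapper of Sec. 4.1, but we use none of their theorems. The program in Sec. 4.1 is a variant of Longley's pruning method.

Berger [Ber90] and Escardó [Esc07] showed that pure programs can search much faster than by enumeration, by calling the predicate from within its own argument. Thm. 4.1 covers all such programs. Hillerström, Lindley and Longley [HLL24] proved that effect handlers count the solutions of a predicate in $O(2^n)$ steps, where $\Omega(n2^n)$ steps are needed without them. Their gap concerns control operators and is logarithmic in the running time. The gap in Thm. 4.1 concerns a single cell and is exponential.

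## References

- [AKS87] M. Ajtai, J. Komlós, E. Szemerédi. Deterministic simulation in LOGSPACE. *STOC*, 1987.
- [Ber90] U. Berger. *Totale Objekte und Mengen in der Bereichstheorie*. PhD thesis, LMU Munich, 1990.
- [BJM97] R. Bird, G. Jones, O. de Moor. More haste, less speed: lazy versus eager evaluation. *J. Funct. Program.* 7(5), 1997.
- [CR24] L. Cohen, V. Rahli. $\mathrm{TT}^{\Box}_{\mathcal C}$: a family of extensional type theories with effectful realizers of continuity. *Log. Methods Comput. Sci.* 20(2:18), 2024.
- [Esc07] M. Escardó. Infinite sets that admit fast exhaustive search. *LICS*, 2007.
- [GG81] O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. *J. Comput. Syst. Sci.* 22(3), 1981.
- [HLL24] D. Hillerström, S. Lindley, J. Longley. Asymptotic speedup via effect handlers. *J. Funct. Program.* 34, 2024.
- [HLW06] S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43(4), 2006.
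- [Kah74] G. Kahn. The semantics of a simple language for parallel programming. *IFIP Congress*, 1974.
- [Lar12] K. G. Larsen. Higher cell probe lower bounds for evaluating polynomials. *FOCS*, 2012.
- [Lon99] J. Longley. When is a functional program not a functional program? *ICFP*, 1999.
- [Oka98] C. Okasaki. *Purely Functional Data Structures*. Cambridge University Press, 1998.
- [Pip97] N. Pippenger. Pure versus impure Lisp. *ACM Trans. Program. Lang. Syst.* 19(2), 1997.
- [PJ87] S. L. Peyton Jones. *The Implementation of Functional Programming Languages*. Prentice Hall, 1987.
- [PTW10] R. Panigrahy, K. Talwar, U. Wieder. Lower bounds on near neighbor search via metric expansion. *FOCS*, 2010.
- [Sie04] A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM J. Comput.* 33(3), 2004.
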